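# A Short Proof of the Regret Lower Bounds for Online Network-Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much an online caching policy must lose to the best fixed cache is a basic question in content distribution. Bhattacharjee, Banerjee and Sinha showed that, with a cache of capacity $C$ and a horizon of $T$ slots, this regret is at least $\sqrt{CT/2\pi}$ minus an explicit error of order $1/\sqrt T$. They also extended the bound to bipartite caching networks. Their proof uses De Moivre's formula, Stirling estimates, and two moment bounds for the binomial distribution. We give a short proof that needs none of these. It treats a single request as a voter in an election between two files, and then uses only Wallis' product and one application of Jensen's inequality. It yields all the lower bounds of that paper under the same hypotheses, with the same leading constants and with error terms that are no larger.

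## 1. Introduction and Related Work

A cache must decide which files to store before it knows which files will be requested. When the requests follow no statistical model, a caching policy is judged by its *regret*, the number of hits by which it trails the best fixed cache chosen in hindsight.

Paschos et al. [2] showed that online gradient ascent has regret at most $\sqrt{2CT}$, and Si Salem et al. [6] improved the constant. The paper [2] also gives a lower bound as $T\to\infty$. It draws the requests at random, passes to a Gaussian limit, groups the files in pairs, and keeps the better file of each pair. Bhattacharjee, Banerjee and Sinha [1] carried out the pairing at a finite horizon. Their main theorem, with its lower-order terms written out, says that for a library of at least $2C$ files and every $T\ge1$, each policy has regret at least

$$
\sqrt{\frac{CT}{2\pi}}-\frac{(\sqrt2+1)\,C^{3/2}}{2\sqrt{2\pi T}}-\sqrt{\frac2\pi}\,\frac{C^2}{T}. \tag{1}
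$$

The work lies in a balls-into-bins lemma, from which their bounds for networks also follow. Later papers build on this approach. Paria and Sinha [3] combine balls-into-bins with graph coloring, Mhaisen et al. [4] quote the lemma, and Faizal et al. [5] adapt its proof. We know of no earlier proof of (1) simpler than the one in [1].

That proof counts hits pair by pair. A pair that receives $X$ requests contributes about $\sqrt{X/2\pi}$ to the regret. The square root is concave, so Jensen's inequality points the wrong way and the fluctuations of $X$ have to be controlled. This raises two questions.

**Question 1.** Can (1) be proved without estimating these fluctuations?

**Question 2.** The bound (1) is negative when $T\le 2C$. Can one argument give the right order at every horizon?

Both answers are yes. We count hits request by request. A request that is one of $n$ in its pair contributes about $1/\sqrt{2\pi n}$. This function is *convex*, so it is enough to know the mean of $n$.

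*Our contributions:*

**(1) A short proof for a single cache.** Lemma 1 and Theorem 1 give a stronger form of (1). The complete argument is in Sections 5.1 and 5.2, and it uses no result of [1].

**(2) The bounds for caching networks.** Theorems 2 and 3 recover the lower bounds of [1] for elastic and inelastic contents from the same lemma.

The random requests, the pairing, and the offline placements in networks are taken from [1, 2]. The relation between a voter's chance of being on the winning side and of casting the deciding vote, and the square-root law for the latter, go back to Penrose [7] (see also [8, Chapter 2]). Viewing a random group from one of its members is the classical device of size biasing [9]. What we add is the observation that these two ideas remove the analytic part of the proof in [1]. The achievability results of [1] are separate, and we do not reprove them.

## 2. Single Cache

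### 2.1 System Model

There are $N$ files and one cache of integer capacity $C\ge1$. In each slot $t=1,\dots,T$, a policy $\sigma$ chooses a configuration $y_t$ from

$$
\mathcal Y=\Big\{y\in[0,1]^N:\ \sum_{f=1}^N y_f\le C\Big\}.
$$

The choice may depend on earlier requests and on private randomness. The request $f_t\in\{1,\dots,N\}$ is then revealed. Fractional configurations model coded caching, and binary ones model uncoded caching.

### 2.2 Reward and Regret

A request for file $f$ earns the reward $q(f,y)=y_f$ in configuration $y$. The regret of $\sigma$ is

$$
R_T^\sigma=\max_{f_1,\dots,f_T}\Big(\max_{y\in\mathcal Y}\sum_{t=1}^T q(f_t,y)-\mathbb E\sum_{t=1}^T q(f_t,y_t)\Big), \tag{2}
$$

where the expectation is over the randomness of the policy. The requests in (2) are fixed in advance, so our lower bounds also hold against stronger adversaries. Our offline configurations are all binary, so the bounds cover both coded and uncoded caching.

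### 2.3 Lower bound for caches of arbitrary size

For positive integers $K$ and $T$, put

$$
\rho(K,T)=\frac{T}{\sqrt{2\pi\left(2+\frac{T-1}{K}\right)}}
=\sqrt{\frac{KT}{2\pi}}\,\Big(1+\frac{2K-1}{T}\Big)^{-1/2}.
$$

Since $(1+z)^{-1/2}\ge1-z/2$ for $z\ge0$, we have

$$
\rho(K,T)\ \ge\ \sqrt{\frac{KT}{2\pi}}-\frac{(2K-1)\sqrt K}{2\sqrt{2\pi T}}. \tag{3}
$$

> **Lemma 1 (Load of the fuller half).** Place $T$ balls in $2K$ bins, uniformly and independently, and let $M_K(T)$ be the total load of the $K$ fullest bins. Then
> $$\mathbb E\,M_K(T)\ \ge\ \frac T2+\rho(K,T).$$

*Proof outline:* Pair the bins, and let the balls in each pair elect one of its two bins. A ball is on the winning side more than half the time because it sometimes casts the deciding vote. We bound this advantage below by a convex function of the number of voters and then average. The full proof is in Section 5.1.

> **Theorem 1 (Lower bound for a single cache).** Let $N\ge2C$ and $T\ge1$. Every online policy $\sigma$ satisfies
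> $$R_T^\sigma\ \ge\ \rho(C,T)\ \ge\ \sqrt{\frac{CT}{2\pi}}-\frac{(2C-1)\sqrt C}{2\sqrt{2\pi T}}.$$

*Proof outline:* Against uniform requests for $2C$ files, an online policy expects at most $T/2$ hits, while the best fixed cache collects $M_C(T)$. The full proof is in Section 5.2.

*Comparison with Theorems 1 and 2 of [1]:* Since $2C-1<(\sqrt2+1)C$, Theorem 1 implies (1) and shows that its last term can be dropped. For $C=1$ it gives $\sqrt{T/2\pi}-1/(2\sqrt{2\pi T})$, which is exactly the bound that [1] proves separately for a unit cache. The table shows what replaces each estimate of [1]. As before, $X$ is the load of a pair.

| Estimate in [1] | Replacement |
|---|---|
| De Moivre's formula for the mean deviation of a binomial variable | The deciding-vote identity (4) |
| Robbins' form of Stirling's formula, with separate calculations for even and odd loads | Wallis' product, used once in (5) |
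| A lower bound on $\mathbb E\sqrt X$, from a quadratic minorant and the variance of $X$ | Jensen's inequality (6), which needs only a mean |
| An upper bound on $\mathbb E[X^{-1/2};\,X>0]$, from truncation and Chebyshev's inequality | Not needed |

*Tightness:* From $T+2C-1\le3\max\{T,C\}$ we get

$$
\rho(C,T)\ \ge\ \frac{\min\{T,\sqrt{CT}\}}{\sqrt{6\pi}}.
$$

The regret never exceeds $T$, and the coded policy of [2, Theorem 2] has regret at most $\sqrt{2CT}$. So for coded caching with $N\ge 2C$, Theorem 1 is tight up to an absolute constant for all $C$ and $T$.

## 3. Caching in a Content Distribution Network

### 3.1 System Model

A bipartite graph joins a set $\mathcal I$ of users to a set $\mathcal J$ of caches. Every cache has capacity $C$ and is adjacent to exactly $d$ users. We write $\partial(i)$ for the set of caches adjacent to user $i$. In slot $t$, the policy chooses $y_t^j\in\mathcal Y$ for each cache $j$, and then each user $i$ requests a file $f_t^i$.

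### 3.2 Reward and Regret

Following [1], the reward in a slot with requests $f=(f^i)_{i\in\mathcal I}$ and configurations $y=(y^j)_{j\in\mathcal J}$ is one of

$$
q_{\rm elastic}(f,y)=\sum_{i\in\mathcal I}\sum_{j\in\partial(i)}y^j_{f^i},
\qquad
q_{\rm inelastic}(f,y)=\sum_{i\in\mathcal I}\min\Big\{1,\sum_{j\in\partial(i)}y^j_{f^i}\Big\}.
$$

Regret is defined by (2), with the fixed configuration ranging over $\mathcal Y^{\mathcal J}$.

### 3.3 Converse for Caching Networks

> **Theorem 2 (Elastic contents).** Let $N\ge2C$ and $T\ge1$. Every online policy $\sigma$ satisfies
> $$R_T^\sigma\ \ge\ d|\mathcal J|\,\rho(C,T)\ \ge\ d|\mathcal J|\sqrt{\frac{CT}{2\pi}}-\frac{d|\mathcal J|\,C^{3/2}}{\sqrt{2\pi T}}.$$

> **Theorem 3 (Inelastic contents).** Let $N\ge2C|\mathcal J|$ and $T\ge1$. Every online policy $\sigma$ satisfies
> $$R_T^\sigma\ \ge\ d\,\rho(C|\mathcal J|,T)\ \ge\ d\sqrt{\frac{|\mathcal J|CT}{2\pi}}-\frac{d\,(C|\mathcal J|)^{3/2}}{\sqrt{2\pi T}}.$$

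*Proof outline:* As in [1], all users make the same random request. The offline configuration copies the most requested files to every cache in the elastic case, and divides them among the caches in the inelastic case. Section 5.3 treats the two cases together.

The hypotheses and leading terms are those of [1]. The error terms are smaller than the ones obtained there.

## 4. Conclusion and Future Work

The lower bounds of [1] all follow from the chance that one request decides which of two files is more popular. Two matters are left untouched by this argument. (1) A fixed pairing need not select the $C$ most requested files, and we do not determine the best leading constant for general $C$. (2) The asymptotic bound of [2] allows file-dependent rewards. A finite-horizon version along the present lines would need elections with biased and weighted votes.

## 5. Proof of the Results

### 5.1 Proof of Lemma 1

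Group the bins into $K$ pairs and place the balls in two stages. First, each ball chooses a pair uniformly. Second, each ball tosses a fair coin to choose a bin of its pair.

Between the stages, add one *dummy* ball to every pair whose number of balls is even (possibly zero). A dummy tosses its own coin like any other ball. Each pair now holds an odd number of balls, so one of its bins gets a strict majority. Call that bin the *winner*. There are exactly $K$ winners, so $M_K(T)$ is at least the number of real balls that land in winners.

Fix a real ball $b$ and condition on the first stage. Let $n=2k+1$ be the number of balls in its pair, counting $b$ and any dummy. The other $2k$ balls split evenly with probability $u_k=\binom{2k}{k}4^{-k}$, and in that case the bin chosen by $b$ wins. Otherwise one bin leads by at least two. That bin wins whatever $b$ does, and $b$ chooses it with probability $1/2$. Hence

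$$
\mathbb P(b\text{ lands in a winner}\mid\text{first stage})=u_k+\frac{1-u_k}{2}=\frac12+\frac{u_k}{2}. \tag{4}
$$

Since $u_k=\prod_{j=1}^k\frac{2j-1}{2j}$, Wallis' product $\prod_{j\ge1}\big(1-\frac1{4j^2}\big)=\frac2\pi$ gives

$$
n\,u_k^2=\prod_{j=1}^k\Big(1-\frac1{4j^2}\Big)\ \ge\ \frac2\pi,
\qquad\text{that is,}\qquad
\frac{u_k}{2}\ \ge\ \frac1{\sqrt{2\pi n}}. \tag{5}
$$

The pair of $b$ contains $b$, at most one dummy, and each of the other $T-1$ real balls with probability $1/K$. Thus $\mathbb E\,n\le2+(T-1)/K$. The function $z\mapsto z^{-1/2}$ is convex and decreasing, so (4), (5) and Jensen's inequality give

$$
\mathbb P(b\text{ lands in a winner})\ \ge\ \frac12+\mathbb E\frac1{\sqrt{2\pi n}}\ \ge\ \frac12+\frac1{\sqrt{2\pi\left(2+\frac{T-1}{K}\right)}}. \tag{6}
$$

Summing over the $T$ real balls proves the lemma. $\blacksquare$

*Remark:* For completeness, here is the textbook derivation of (5). Let $I_r=\int_0^{\pi/2}\sin^r\theta\,d\theta$. Then $I_0=\pi/2$ and $I_1=1$, and integration by parts gives $I_r=\frac{r-1}{r}I_{r-2}$. Therefore $\frac\pi2u_k=I_{2k}\ge I_{2k+1}=\frac1{(2k+1)u_k}$.

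### 5.2 Proof of Theorem 1

Draw the requests $F_1,\dots,F_T$ independently and uniformly from $\{1,\dots,2C\}$. The request $F_t$ is independent of $y_t$, so the expected reward of the policy in slot $t$ is

$$
\frac1{2C}\,\mathbb E\sum_{f=1}^{2C}y_{t,f}\ \le\ \frac12 .
$$

The fixed cache that holds the $C$ most requested files earns $M_C(T)$, with requests as balls and files as bins. The maximum over request sequences in (2) is at least the average, so Lemma 1 gives

$$
R_T^\sigma\ \ge\ \mathbb E\,M_C(T)-\frac T2\ \ge\ \rho(C,T).
$$

The second inequality of the theorem is (3). $\blacksquare$

### 5.3 Proof of Theorems 2 and 3

Set $(K,w)=(C,\,d|\mathcal J|)$ for elastic contents and $(K,w)=(C|\mathcal J|,\,d)$ for inelastic contents. In both cases $N\ge2K$ and $wK=d|\mathcal J|C$. In slot $t$, let every user request the same file $F_t$, where $F_1,\dots,F_T$ are independent and uniform on $\{1,\dots,2K\}$.

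For either reward function, the policy earns at most $d\sum_{j\in\mathcal J}y^j_{t,F_t}$ in slot $t$. Since $F_t$ is independent of $y_t$, the expectation of this quantity is at most $d|\mathcal J|C/(2K)=w/2$.

Let $S$ consist of the $K$ most requested files.

- For elastic contents, store all of $S$ in every cache. A slot with $F_t\in S$ then earns $d|\mathcal J|=w$.
- For inelastic contents, split $S$ into $|\mathcal J|$ blocks of $C$ files and store one block in each cache. If $F_t\in S$, exactly one cache holds $F_t$, and each of its $d$ users earns one unit. The slot earns $d=w$.

In both cases a fixed configuration earns $w\,M_K(T)$. Averaging over the requests and applying Lemma 1, we obtain

$$
R_T^\sigma\ \ge\ w\Big(\mathbb E\,M_K(T)-\frac T2\Big)\ \ge\ w\,\rho(K,T).
$$

The expanded forms follow from (3) and $2K-1\le2K$. $\blacksquare$
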